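\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\cAlt}{\overline{\mathrm{Alt}}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Efficient Differentially Private Bandits:\\
Exact Constants from Byzantine Low-Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

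\begin{abstract}
In a differentially private bandit problem, the sequence of actions must reveal little about any single observation. We determine, to first order, the optimal regret and the optimal sample size for best-arm identification under $(\eps,\delta)$-differential privacy, for every fixed $\eps$ and every polynomial rate of decay of $\delta$, as well as for $\delta=0$. Our bounds apply to arbitrary models with finitely many arms. They match for exponential families, for general bounded rewards and for Gaussian linear bandits. For $\delta=0$, this closes the constant-factor gap in private best-arm identification and extends the private Lai--Robbins theorem beyond Bernoulli rewards. For $\delta>0$ new constants appear, and two standard definitions of privacy turn out to have different optimal regrets. The proposed procedures rest on a tool from Byzantine change detection, the sum of all but the $M$ largest local statistics, which we use with a random $M$.
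\end{abstract}

\section{Introduction}

Suppose that patients arrive one by one, and that each receives one of $K$ treatments chosen in the light of earlier responses. The experimenter may wish to minimize the regret over $T$ patients, or to identify the best treatment quickly with error probability at most $\alpha$. The optimal regret is of order $\log T$ and the optimal sample size is of order $\log(1/\alpha)$. The leading constants are known, and they are expressed through Kullback--Leibler numbers \cite{lr,bk,gl,chernoff,gk}.

The assigned treatments, however, disclose information about the responses. It is therefore natural to require that they be $(\eps,\delta)$-differentially private \cite{dmns,mt}. For pure privacy, $\delta=0$, the order of the optimal regret was found in \cite{shariff,sajed,ab22}. The leading constant was found by Azize et al.\ \cite{awh} for \textit{Bernoulli} arms, where the Kullback--Leibler number has to be replaced by $d_\eps$, with
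\begin{equation}\label{du}
d_u(P\|Q)=\min_R\,\{\KL(R\|Q)+u\,\TV(P,R)\}.
\end{equation}
They note that their lower bound extends to other unstructured models, but their matching policies are for Bernoulli rewards. For best-arm identification, Jourdan and Azize \cite{ja} proved a lower bound in terms of $d_\eps$ and attained it up to a factor smaller than 8, again for Bernoulli arms. The same divergence governs private e-values for two simple hypotheses \cite{jac}, and it appears in the Bernoulli fixed-budget problem \cite{cbwt}.

Less is known when $\delta>0$. The question of what relaxations of pure privacy cost was raised in \cite{shariff,ab22} and studied for concentrated privacy in \cite{ab24}. Wang and Zhu \cite{wz} found the order of the additional regret under $(\eps,\delta)$-privacy, which stays bounded when $\delta>0$ is fixed. To our knowledge, no leading constant has been identified when $\delta$ decays like a general power of $1/T$ or $\alpha$.

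In this work we obtain these constants with an idea from a different problem. Fellouris, Bayraktar and Lai \cite{fbl} considered change detection when $M$ sensors are controlled by an adversary. Their \textit{Low-Sum-CUSUM} discards the $M$ largest of the non-negative local statistics and raises an alarm when the sum of the others is large. Its worst-case behavior can be read off from the order statistics of the honest sensors, and its first-order delay was later shown to be optimal \cite{hhl}. We treat every \textit{observation} as a sensor, and we draw $M$ at random from a law with a geometric tail, truncated near $\log(1/\delta)/\eps$. Altering one observation has no more effect than changing $M$ by one, so the alarm is private. This holds however many low-sums are monitored together, and whatever their ranges. As a result, a composite hypothesis about several arms can be tested without dividing the privacy budget.

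Our first result is the optimal sample size for identification (Theorem \ref{th:id}). For Bernoulli arms and $\delta=0$, it shows that the lower bound of \cite{ja} is exact. Our second result is a private version of the Graves--Lai theorem for the regret (Theorems \ref{th:reg} and \ref{th:any}). For example, take arms from a one-parameter exponential family and $\delta=T^{-\beta}$, $0\le\beta\le1$. If the best arm has law $Q$, the optimal number of pulls of an inferior arm with law $P$ is asymptotic to
\begin{equation}\label{intro1}
\log T\cdot\inf_{u\ge\eps}\frac{1-\beta+\beta u/\eps}{d_u(P\|Q)} .
\end{equation}
Here the protected patient may be singled out adaptively, as in \cite{jain,awh}. Our third result (Theorem \ref{th:table}) is that when the protected patient is fixed in advance, as in \cite{mt}, the answer is instead
\begin{equation}\label{intro2}
\log T\cdot\left(\frac{\beta}{d_\eps(P\|Q)}+\frac{1-\beta}{\KL(P\|Q)}\right).
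\end{equation}

Several other ingredients are borrowed. Obtaining privacy from robustness, through the number of observations that must be altered to change a decision, goes back to \cite{dl}; see also \cite{ad,fdy,hkmn}. Clipped likelihood ratios were used for robust tests in \cite{huber} and for private tests in \cite{ckmsu,jac}. Designing a test from a small pilot sample follows \cite{ks,dm}. The passage through an intermediate law in the lower bounds is from \cite{awh}. What we add are the randomly trimmed test with its sharp exponent, and a converse that accounts for $\delta$ and for the times at which the arms are pulled.

Section \ref{sec:form} describes the two problems. Section \ref{sec:fixed} develops the test, and Section \ref{sec:seq} contains the sequential procedures and the lower bounds. Section \ref{sec:ex} evaluates the bounds in the standard models, and Section \ref{sec:conc} states what remains open.

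We write $[K]=\{1,\ldots,K\}$, $Pg=\int g\,dP$ and $\TV(P,R)=\sup_A|P(A)-R(A)|$, and we use the convention $0\cdot\infty=0$. Constants in $O(\cdot)$ may depend on $\eps$ and on the instance.

\section{Problem formulation}\label{sec:form}

Observations take values in a compact metric space $\cX$. For real observations we take $\cX=[-\infty,\infty]$. Let $\cP$ be the set of probability laws on $\cX$ with the weak topology, which is compact and metrizable. A \textit{model} is any set $\Theta\subseteq\cP^K$. At time $t$ a policy selects an arm $A_t$, using the past and independent randomness. Under the instance $\theta\in\Theta$, it then receives a fresh observation with law $\theta_{A_t}$.

In the \textit{identification problem} there is a finite set of answers, some of which are correct for each instance. The policy announces an answer after $\tau$ pulls, and we record this answer as its action at all later times. Let $\Theta^\circ$ be the set of instances $\theta$ with exactly one correct answer, $i(\theta)$. We set
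$$\Alt(i)=\{\lambda\in\Theta: i\text{ is not correct for }\lambda\},$$
and we denote its closure in $\cP^K$ by $\cAlt(i)$.

In the \textit{regret problem} arm $a$ has mean reward $\mu_a(\theta)$, and the correct answers are the optimal arms. With $\Delta_a(\theta)=\max_b\mu_b(\theta)-\mu_a(\theta)$, the regret is $\Reg_T(\theta)=\Exp_\theta\sum_{t\le T}\Delta_{A_t}(\theta)$. For this problem we always assume that each $\mu_a$ is continuous on $\Theta$, and that there is a measurable $\rho:\cX\to[0,1]$ such that
\begin{equation}\label{rho}
\text{for every $\theta\in\Theta$, every arm that maximizes $\theta_a\rho$ is optimal.}
\end{equation}
These assumptions hold in the following models, with $\rho$ the logistic function in (M1) and (M3), and the identity in (M2).
\begin{itemize}
\item[(M1)] Each arm is an arbitrary member of a non-degenerate exponential family $P_\xi(dx)=e^{\xi x-\psi(\xi)}m(dx)$, where $\xi$ ranges over an open interval. This includes Bernoulli, Poisson and unit-variance Gaussian arms.
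\item[(M2)] Each arm has an arbitrary law on $[0,1]$.
\item[(M3)] Arm $a$ has law $N(\langle v_a,\vartheta\rangle,1)$, where $v_a\in\mathbb R^p$ is known and $\vartheta\in\mathbb R^p$ is arbitrary.
\end{itemize}

The sequence of actions is called the \textit{transcript}. A \textit{source} $x$ assigns to every finite sequence of arms an observation $x(a_1,\ldots,a_t)$, which is returned at time $t$. A \textit{table} is a source of the form $x(a_1,\ldots,a_t)=x_{t,a_t}$, whose row $t$ lists the potential responses of patient $t$. We write $\Pro_x$ for the law of the transcript under $x$. The probability of a finite transcript depends only on the observations supplied along it.

\begin{definition}
Fix $\eps>0$ and $\delta\in[0,1]$, and consider the requirement
\begin{equation}\label{dp}
\Pro_x(E)\le e^\eps\,\Pro_{x'}(E)+\delta\quad\text{for every event }E.
\end{equation}
A policy is \emph{adaptively private} if \eqref{dp} holds for all sources $x,x'$ that disagree at most once along every sequence of arms. It is \emph{table private} if \eqref{dp} holds for all tables that differ in one row.
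\end{definition}

Adaptive privacy implies table privacy. When $\delta=0$ they are equivalent, since \eqref{dp} can then be checked one finite transcript at a time.

\begin{definition}
An identification policy is \emph{$\alpha$-correct} if, under every $\theta\in\Theta$, it announces a wrong answer with probability at most $\alpha$. Policies indexed by $T$ are \emph{consistent} if $\Reg_T(\theta)=o(T^p)$ for all $p>0$ and $\theta\in\Theta$.
\end{definition}

We set $L=\log(1/\alpha)$ or $L=\log T$, and let $L\to\infty$ with $\eps$ fixed. We allow $\delta=\delta(L)$ to be any non-increasing function for which the limit
\begin{equation}\label{beta}
\beta=\lim_{L\to\infty}\min\left\{1,\frac{\log(1/\delta(L))}{L}\right\}
\end{equation}
exists. Thus $\beta=1$ under pure privacy, and $\beta=0$ when $\delta\equiv1$, which imposes no constraint.

\section{The fixed-sample setup}\label{sec:fixed}

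This section deals with experiments whose size is bounded in advance. They are the building blocks of all the procedures in Section \ref{sec:seq}.

\subsection{Information numbers}

For an allocation $\eta\in[0,\infty)^K$ and $\theta,\lambda\in\cP^K$, define
\begin{equation}\label{I}
I_\beta(\eta;\theta,\lambda)=\min_{R\in\cP^K}\Big\{\sum_a\eta_a\big[\KL(R_a\|\lambda_a)+\eps\TV(\theta_a,R_a)\big]:\ \eps\sum_a\eta_a\TV(\theta_a,R_a)\le\beta\Big\}.
\end{equation}
This is the cost of making $\eta_aL$ observations from each $\lambda_a$ look like data from $\theta$, in units of $L$. Chance first produces data that look like $R$. An adversary then corrupts at most $\beta L/\eps$ observations, and pays $\eps$ for each.

\begin{lemma}\label{lem:dual}
We have
\begin{align}
d_u(P\|Q)&=\sup\{-Pg-\log Qe^{-g}:\ g:\cX\to[0,u]\text{ continuous}\},\label{dual1}\\
I_\beta(\eta;\theta,\lambda)&=\sup_{u\ge\eps}\Big\{\sum_a\eta_a\,d_u(\theta_a\|\lambda_a)-(u/\eps-1)\beta\Big\}.\label{dual2}
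\end{align}
\end{lemma}

\begin{proof}
Recall the Donsker--Varadhan formula $\KL(R\|Q)=\sup_{f\in C(\cX)}\{Rf-\log Qe^f\}$. The function
$$\Phi(R,f)=Rf-\log Qe^f+u\TV(P,R)$$
is finite, convex and lower semicontinuous in $R$ on the compact convex set $\cP$, and concave and continuous in $f$. Sion's minimax theorem \cite{sion} gives $d_u(P\|Q)=\sup_f\min_R\Phi(R,f)$.

Put $\tilde f=\min\{f,\min f+u\}$. Then
\begin{equation}\label{clip}
\min_R\{Rf+u\TV(P,R)\}=P\tilde f .
\end{equation}
Indeed, $Rf\ge R\tilde f\ge P\tilde f-u\TV(P,R)$, and equality is reached by moving the $P$-mass of $\{f>\tilde f\}$ to a minimizer of $f$. Since $Qe^{\tilde f}\le Qe^f$, the supremum may be restricted to functions with oscillation at most $u$. Setting $g=\max f-f$ gives \eqref{dual1}.

Next, the right-hand side of \eqref{I} is the minimum over $R\in\cP^K$ of the supremum, over $u\ge\eps$ and $f\in C(\cX)^K$, of
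$$\sum_a\eta_a\big[R_af_a-\log\lambda_ae^{f_a}+u\TV(\theta_a,R_a)\big]-(u/\eps-1)\beta .$$
This is jointly concave in $(u,f)$. Sion's theorem and the preceding computation give \eqref{dual2}.
\end{proof}

A form of \eqref{dual1} appears in \cite{jac}. By the lemma, $d_u$ and $I_\beta$ are lower semicontinuous in their last argument, $I_\beta$ is non-decreasing in $\eta$, and
\begin{equation}\label{scale}
I_\beta(t\eta;\theta,\lambda)\ge t\,I_\beta(\eta;\theta,\lambda),\qquad t\ge1.
\end{equation}
By \eqref{du}, $d_u$ is concave in $u$, with $d_0=0$, and $d_\eps(P\|Q)>0$ when $P\ne Q$. Finally, \eqref{I} shows that
\begin{equation}\label{ends}
I_0=\sum_a\eta_a\KL(\theta_a\|\lambda_a),\qquad I_1\ge1\iff\sum_a\eta_ad_\eps(\theta_a\|\lambda_a)\ge1,
\end{equation}
because for $\beta=1$ any $R$ with objective less than 1 satisfies the constraint.

For $\Lambda\subseteq\cP^K$ and costs $c\in[0,\infty)^K$, let
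$$V_\beta(\theta,\Lambda,c)=\inf\Big\{\sum_ac_a\eta_a:\ I_\beta(\eta;\theta,\lambda)\ge1\text{ for all }\lambda\in\Lambda\Big\}.$$
We call such $\eta$ \textit{feasible} for $\Lambda$. For $\theta\in\Theta^\circ$ and $i=i(\theta)$, put $\Bad(\theta)=\{\lambda\in\Alt(i):\lambda_i=\theta_i\}$ in the regret problem, and define
\begin{align*}
S_\beta(\theta)&=V_\beta(\theta,\Alt(i),\mathbf 1),& \overline S_\beta(\theta)&=V_\beta(\theta,\cAlt(i),\mathbf 1),\\
C_\beta(\theta)&=V_\beta(\theta,\Bad(\theta),\Delta(\theta)),& \overline C_\beta(\theta)&=V_\beta(\theta,\cAlt(i),\Delta(\theta)).
\end{align*}
The constants on the left will be our lower bounds, and those on the right our upper bounds. Section \ref{sec:ex} shows that they agree in (M1)--(M3). The upper constants are finite when $\theta\notin\cAlt(i)$, since $\sum_ad_\eps(\theta_a\|\lambda_a)$ then has a positive minimum over $\cAlt(i)$. When the answer is the best arm, this condition follows from the continuity of the means.

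\begin{lemma}\label{lem:free}
In the definition of $\overline C_\beta(\theta)$, the set $\cAlt(i)$ may be replaced by $\Lambda_0=\{\lambda\in\cAlt(i):\lambda_i=\theta_i\}$.
\end{lemma}

\begin{proof}
Let $\eta$ be feasible for $\Lambda_0$, let $t>1$, and let $e_i$ be the $i$th unit vector. The open sets $\{\lambda:I_\beta(t\eta+ke_i;\theta,\lambda)>1\}$ increase with $k$. They contain $\Lambda_0$ by \eqref{scale}, and they eventually contain any $\lambda$ with $\lambda_i\ne\theta_i$. By compactness, one of them contains $\cAlt(i)$. Since $\Delta_i=0$, the cost has only been multiplied by $t$. Let $t\downarrow1$.
\end{proof}

\subsection{The Low-Sum test with random trimming}

Pull each arm $a$ exactly $\lceil\eta_aL\rceil$ times. Denote the observations by $x=(x_1,\ldots,x_n)$ and their arms by $a(1),\ldots,a(n)$. A \textit{score} with range $u$ is a vector $g=(g_a)$ of continuous functions $\cX\to[0,u]$. For $m\ge0$, its \textit{low-sum} is
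$$W_m(g;x)=\min\Big\{\sum_{k\in H}g_{a(k)}(x_k):\ H\subseteq[n],\ |H|\ge n-m\Big\},$$
the sum of all but the $m$ largest terms. If $x'$ differs from $x$ in one entry, deleting that index from an optimal $H$ gives the first of the inequalities
\begin{equation}\label{inter}
W_{m+1}(g;x')\le W_m(g;x),\qquad W_m(g;x)\ge W_0(g;x)-um.
\end{equation}
The second holds because each term is at most $u$.

Let $Z$ be an independent integer variable with $\Pro(Z=z)\propto e^{-\eps|z|}$, so that $\Pro(Z\ge z)\le e^{-\eps z}$ for $z\ge0$. Set
$$M=\lceil\sqrt L\rceil+\min\{Z,z_\delta\},\qquad z_\delta=\lceil\log(1/\delta)/\eps\rceil\in[0,\infty].$$
Given scores $g^1,\ldots,g^q$ and thresholds $h_1,\ldots,h_q\ge0$, the \textit{Low-Sum test} passes if
$$M\ge0\quad\text{and}\quad W_M(g^j;x)\le h_j\ \text{ for all }j,$$
and it raises an alarm otherwise.

\begin{lemma}\label{lem:priv}
The outcome of the Low-Sum test is $(\eps,\delta)$-differentially private.
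\end{lemma}

\begin{proof}
Let $B(x)$ be the least $m\ge0$ with $W_m(g^j;x)\le h_j$ for all $j$. The test passes exactly when $B(x)\le M$. By \eqref{inter}, $|B(x)-B(x')|\le1$ for neighboring samples. Put $\bar m=\lceil\sqrt L\rceil+z_\delta$.

If both values of $B$ are at most $\bar m$, the outcome is a function of $B-Z$, whose probabilities change by a factor of at most $e^\eps$. If both exceed $\bar m$, the test never passes. In the remaining case the two passing probabilities are $\Pro(Z\ge z_\delta)\le\delta$ and $0$.
\end{proof}

\begin{theorem}\label{th:test}
Let $\Lambda\subseteq\cP^K$ be compact, and suppose that $I_\beta(\eta;\theta,\lambda)>1$ for all $\lambda\in\Lambda$. There are a neighborhood $U$ of $\theta$ and Low-Sum tests with allocation $\eta$ such that
$$\sup_{\lambda\in\Lambda}\Pro_\lambda(\mathrm{pass})\le e^{-L}\ \text{ for all large }L,\qquad \inf_{\theta'\in U}\Pro_{\theta'}(\mathrm{pass})\to1.$$
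\end{theorem}

\begin{proof}
By Lemma \ref{lem:dual}, for each $\lambda\in\Lambda$ there is a score $g$ with range $u\ge\eps$ such that
$$F_{g,u}(\lambda)\equiv-\sum_a\eta_a\big[\theta_ag_a+\log\lambda_ae^{-g_a}\big]-(u/\eps-1)\beta>1.$$
Each $F_{g,u}$ is continuous. By compactness there are finitely many pairs $(g^j,u_j)$ and some $\kappa>0$ with $\max_jF_{g^j,u_j}\ge1+3\kappa$ on $\Lambda$. Set
$$h_j=\Big(\sum_a\eta_a\theta_ag^j_a+2\kappa\Big)L,\qquad U=\Big\{\theta':\sum_a\eta_a(\theta'_ag_a^j-\theta_ag_a^j)<\kappa\text{ for all }j\Big\}.$$
Under $\theta'\in U$, the sum $W_0(g^j;x)$ has mean at most $h_j-\kappa L+O(1)$ and variance $O(L)$, uniformly in $\theta'$. Since $\Pro(M<0)\to0$, Chebyshev's inequality gives the second claim.

For the first claim, put $z_*=\min\{z_\delta,\lceil(L+1)/\eps\rceil\}$. Then $\eps z_*=(\beta+o(1))L$, and $\min\{Z,z_\delta\}$ exceeds $z_*$ with probability at most $e^{-L-1}$. Given $\lambda\in\Lambda$, choose $j$ with $F_{g^j,u_j}(\lambda)\ge1+3\kappa$. Conditioning on $M$ and using \eqref{inter},
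$$\Pro_\lambda(\mathrm{pass})\le e^{-L-1}+\sum_{z=0}^{z_*}e^{-\eps z}\,\Pro_\lambda\Big(W_0(g^j;x)\le h_j+u_j(\lceil\sqrt L\rceil+z)\Big).$$
Apply Markov's inequality to $e^{-W_0}$. Since $\lambda_ae^{-g_a^j}\le1$ and $u_j\ge\eps$, the sum is at most
$$(z_*+1)\exp\Big\{h_j+L\sum_a\eta_a\log\lambda_ae^{-g^j_a}+(u_j-\eps)z_*+u_j\lceil\sqrt L\rceil\Big\}\le e^{-(1+\kappa-o(1))L}.$$
The term $o(1)$ is uniform in $\lambda$, because there are finitely many $j$.
\end{proof}

\subsection{Selecting the test from a pilot sample}

The test above is tailored to $\theta$. We now remove this dependence. The argument does not need the optimal allocation to be unique or continuous.

\begin{theorem}\label{th:trial}
Let $c:\Theta\to[0,\infty)^K$ be continuous, and put $v(\theta)=V_\beta(\theta,\cAlt(i(\theta)),c(\theta))$. For every $L$ there is a procedure, the \emph{trial at level $L$}, which makes at most $L^2$ pulls in at most two $(\eps,\delta(L))$-private stages and then returns an answer or abstains. It has the following properties.
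\begin{enumerate}
\item[(i)] Under every $\lambda\in\Theta$, it returns a wrong answer with probability at most $e^{-L}$.
\item[(ii)] Under every $\theta\in\Theta^\circ$ with $v(\theta)<\infty$, it returns $i(\theta)$ with probability tending to 1, and its numbers of pulls satisfy $\Exp_\theta\sum_ac_a(\theta)N_a\le(v(\theta)+o(1))L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\phi_s)_{s\ge1}$ be dense in $C(\cX,[0,1])$. Identify $\theta$ with the array $(2^{-s}\theta_a\phi_s)_{a,s}$. The supremum norm $\|\cdot\|$ of such arrays metrizes $\cP^K$.

A \textit{pilot} pulls each arm $n$ times. For each arm and each $s\le m$, it releases the sample mean of $\phi_s$ plus Laplace noise of scale $m/(\eps n)$. This is $(\eps,0)$-private \cite{dmns}. Multiplying by $2^{-s}$ and filling the remaining coordinates with zeros gives an array $\hat\theta$. For any $r,p>0$, Chebyshev's inequality allows us to choose $m$ and $n$ so that $\Pro_\theta(\|\hat\theta-\theta\|\ge r)\le p$ for all $\theta$.

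Fix a rational $v$ and some $\theta\in\Theta^\circ$ with $v(\theta)<v$. By \eqref{scale} there is an $\eta$ of cost less than $v$ to which Theorem \ref{th:test} applies with $\Lambda=\cAlt(i(\theta))$. Choose $r>0$ so that every $\theta'\in\Theta$ with $\|\theta'-\theta\|<3r$ lies in $U$ and satisfies $\sum_ac_a(\theta')\eta_a<v$. By separability, countably many of the open balls with these centers $\theta$ and radii $r$ cover $\{\theta\in\Theta^\circ:v(\theta)<v\}$. Collecting them over all rational $v$ gives a sequence $(\theta^j,r_j,v_j,\eta^j)$, each with its test. (If the collection is empty, the trial always abstains.)

For each $k$ take a pilot with $r=\min_{j\le k}r_j$ and $p=k^{-1}(1+\max_{j\le k,\,a}\eta^j_a)^{-1}$. Choose $L_k\uparrow\infty$ so that, for all $L\ge L_k$ and $j\le k$:
\begin{itemize}
\item this pilot uses at most $\sqrt L$ pulls, and together with test $j$ at most $L^2$;
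\item test $j$ passes with probability at most $e^{-L}$ on $\cAlt(i(\theta^j))$, and at least $1-1/k$ on its neighborhood.
\end{itemize}
For $L<L_1$ the trial abstains. For $L_k\le L<L_{k+1}$ it runs the $k$th pilot, and calls $j\le k$ eligible if $\|\hat\theta-\theta^j\|<2r_j$. It selects an eligible $j$ with the least $v_j$, runs test $j$ on fresh data, and returns $i(\theta^j)$ if the test passes. In all other cases it abstains.

Claim (i) follows by conditioning on the pilot. For (ii), fix a rational $v>v(\theta)$ and an index $j_0$ with $v_{j_0}=v$ and $\|\theta-\theta^{j_0}\|<r_{j_0}$. Let $k\ge j_0$, and suppose that the pilot is accurate. Then $j_0$ is eligible, and the selected $j$ satisfies $v_j\le v$ and $\|\theta-\theta^j\|<3r_j$. Hence the cost is at most $vL+O(\sqrt L)$, and the test passes with probability at least $1-1/k$. An inaccurate pilot has probability at most $1/k$ and adds $O(L/k)$ to the expected cost. Since $k\to\infty$ with $L$, this and (i) prove (ii).
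\end{proof}

\section{The sequential setup}\label{sec:seq}

\subsection{The proposed procedures}

We use trials with $c=\mathbf 1$ for identification and $c=\Delta$ for regret. In the regret problem we also need a fallback. This is the purely private \textit{elimination policy} of Lemma \ref{lem:elim} in the Appendix, whose regret over $n$ steps is $O(\log n)$ on every instance.

The \textit{repeated-trial policy} runs trials at levels $L+1,L+2,\ldots$, and announces the first answer returned.

The \textit{commit policy} runs one trial at level $L=\log T$. If an arm is returned, it is played until time $T$. Otherwise the elimination policy takes over.

The \textit{thinned policy} is intended for table privacy. Put
$$L'=\min\{L,\log(1/\delta)\}+\sqrt L,\qquad L''=L-L'+2\sqrt L.$$
The policy first runs the trial at level $L'$ that is built for $\delta\equiv0$. Suppose that arm $i$ is returned. If $\delta\le1/T$, the policy commits to $i$. Otherwise it takes the next $\lceil L''\rceil^2$ blocks of $\lceil1/\delta\rceil$ time steps, and selects one time uniformly from each block. At the selected times it runs the trial at level $L''$ that is built for $\delta\equiv1$. At all times of these blocks that the trial does not use, it plays $i$ and ignores the observation. It commits to $i$ if the second trial also returns $i$. In every other case the elimination policy takes over.

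\subsection{Preliminary results}

Call a policy \textit{staged} if it operates in stages of the following kind. The outputs of the earlier stages determine a finite list of arms and an $(\eps,\delta)$-private mechanism. These arms are pulled, and the mechanism is applied to their observations to give the next output.

\begin{lemma}\label{lem:stage}
Staged policies, including the repeated-trial and commit policies, are adaptively private. The thinned policy is table private.
\end{lemma}

\begin{proof}
Take two sources that disagree at most once along every sequence of arms. Let $\sigma\le\infty$ be the first stage in which they supply different data. The event $\{\sigma=k\}$ is determined by the outputs before stage $k$. Thus $\sigma$ and the outputs preceding it have the same law under both sources. Given these, the data of stage $\sigma$ differ in one entry, and the sources agree on every continuation. The rest of the transcript is therefore the same randomized function of an $(\eps,\delta)$-private output. Integrating gives \eqref{dp}.

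For tables that differ in one row, the same argument applies with the second trial and all its blocks regarded as one stage. The two runs of this stage can be coupled to have identical actions and output unless the altered row is selected. That event has probability at most $\delta$.
\end{proof}

The lower bounds need a form of group privacy that charges only for entries that are actually read. Given tables $X,Y$, call time $t$ \textit{disputed} in a transcript if $a_t$ is an arm and $X_{t,a_t}\ne Y_{t,a_t}$.

\begin{lemma}\label{lem:group}
Let $G$ be a set of transcripts of length $n$, each with at most $m_t$ disputed times after time $t$, where $m_0,\ldots,m_n$ are integers. Then
$$\Pro_X(G)\le e^{\eps m_0}\Pro_Y(G)+\delta\,\Gamma,$$
where $\Gamma=m_0e^{\eps m_0}$ for an adaptively private policy, and $\Gamma=\sum_{t\le n:\,X_t\ne Y_t}e^{\eps m_t}$ for a table private policy.
\end{lemma}

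\begin{proof}
In the adaptive case, let the source $x^j$ answer from $Y$ at the first $j$ disputed times and from $X$ otherwise. Then $x^0=X$, consecutive sources disagree at most once along every sequence, and $x^{m_0}$ agrees with $Y$ along every transcript in $G$. Apply \eqref{dp} $m_0$ times.

In the table case, let $\Exp^t$ refer to the table with rows $1,\ldots,t$ from $X$ and the later rows from $Y$. Let $w_t$ vanish outside $G$, and equal $e^{\eps k}$ on a transcript in $G$ with $k$ disputed times after $t$. A transcript in which $t$ is not disputed has the same probability under $\Exp^t$ and $\Exp^{t-1}$, and on it $w_{t-1}=w_t$. On the remaining transcripts $w_{t-1}=e^\eps w_t$. Integrating \eqref{dp} over the level sets of $w_t$, restricted to the latter transcripts, gives
$$\Exp^tw_t\le\Exp^{t-1}w_{t-1}+\delta e^{\eps m_t}.$$
The last term is not needed when $X_t=Y_t$. Sum over $t$, and note that $\Exp^nw_n=\Pro_X(G)$ and $\Exp^0w_0\le e^{\eps m_0}\Pro_Y(G)$.
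\end{proof}

For the next lemma, fix $\theta,\lambda\in\Theta$ and a set $\cA$ of arms outside which they agree. Fix $J\ge1$, and let $0=t_0\le t_1\le\cdots\le t_J$ be integers that depend on $L$. We call $(t_{j-1},t_j]$ the $j$th \textit{window}. For $a\in\cA$ and $j\le J$, fix $\eta_{a,j}>0$ and $R_{a,j}\in\cP$, and put
$$b_j=\eps\sum_{k\ge j}\sum_{a\in\cA}\eta_{a,k}\TV(\theta_a,R_{a,k}),\qquad H=\sum_{j}\sum_{a\in\cA}\eta_{a,j}\KL(R_{a,j}\|\lambda_a).$$

\begin{lemma}\label{lem:conv}
For each $L$, consider a policy and a set $E$ of transcripts of length $t_J$ in which every $a\in\cA$ is pulled at most $\eta_{a,j}L$ times in window $j$. Suppose that $\Pro_\lambda(E)\le e^{-(s-o(1))L}$ for some $s>b_1+H$, and that one of the following holds:
\begin{enumerate}
\item[(a)] the policies are adaptively private, and $b_1=0$ or $b_1<\beta$;
\item[(b)] the policies are table private, and $b_j+\limsup(\log t_j)/L<\beta$ whenever $b_j>0$.
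\end{enumerate}
Then $\Pro_\theta(E)\to0$.
\end{lemma}

\begin{proof}
Construct random tables from independent pairs $(X_{t,a},Y_{t,a})$. For $a\in\cA$ and $t$ in window $j$, the pair is a maximal coupling of $\theta_a$ and $R_{a,j}$. Otherwise $X_{t,a}=Y_{t,a}$ has law $\theta_a$. For a transcript $\omega$, let $\ell(\omega,Y)$ be the sum of $\log(dR_{a,j}/d\lambda_a)(Y_{t,a})$ over its pulls of arms $a\in\cA$, where $j$ is the window containing $t$.

Fix $\zeta>0$. Let $G=G(X,Y)$ consist of those $\omega\in E$ that satisfy $\ell(\omega,Y)\le(H+\zeta)L$ and have, for every $j$, at most $(b_j+\zeta)L/\eps$ disputed times after $t_{j-1}$.

Run the policy on $X$. Since $A_t$ is independent of the rows from $t$ onward, the pairs met at the successive pulls of arm $a$ in window $j$ form an initial segment of an i.i.d.\ sequence. Their disagreement indicators and log-likelihood ratios are integrable, with the non-negative means $\TV(\theta_a,R_{a,j})$ and $\KL(R_{a,j}\|\lambda_a)$. By the strong law, the largest of the first $\eta_{a,j}L$ partial sums is at most $\eta_{a,j}L$ times the mean plus $o(L)$, in probability. Hence
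$$\Pro_\theta(E)\le\Exp[\Pro_X(G)]+o(1).$$

Now apply Lemma \ref{lem:group} for each value of $(X,Y)$. We have $\delta\le e^{-(\beta-o(1))L}$, and the tables agree in window $j$ when $b_j=0$. Under either (a) or (b), it follows that $\delta\Gamma\to0$ uniformly if $\zeta$ is small. Thus
$$\Pro_\theta(E)\le e^{(b_1+\zeta)L}\,\Exp[\Pro_Y(G)]+o(1).$$
Finally, when the policy is run on $Y$, its actions and observations have density $e^\ell$ with respect to their law under $\lambda$. Therefore $\Exp[\Pro_Y(G)]\le e^{(H+\zeta)L}\Pro_\lambda(E)$. It remains to take $2\zeta<s-b_1-H$.
\end{proof}

We will apply this lemma together with a covering remark. Let all costs $c_a$ be positive and let $y<y'$. Rounding up to a fine grid shows that the set $\{x\ge0:\sum_ac_ax_a\le y\}$ is covered by finitely many boxes $\prod_a[0,\eta_a]$, each with all $\eta_a>0$ and $\sum_ac_a\eta_a<y'$.

\subsection{Asymptotic analysis of identification}

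\begin{theorem}\label{th:id}
Let $\theta\in\Theta^\circ$. Any $\alpha$-correct, table private policies satisfy
$$\liminf_{\alpha\to0}\frac{\Exp_\theta[\tau]}{\log(1/\alpha)}\ge S_\beta(\theta).$$
The repeated-trial policy is $\alpha$-correct and adaptively private, and for every $\theta\in\Theta^\circ$ it satisfies
$$\limsup_{\alpha\to0}\frac{\Exp_\theta[\tau]}{\log(1/\alpha)}\le\overline S_\beta(\theta).$$
\end{theorem}

\begin{proof}
Let $y<S_\beta(\theta)$. We show that $\Pro_\theta(\tau\le yL)\to0$. Wrong answers have vanishing probability. By the covering remark, it therefore suffices to consider the event $E$ that $i(\theta)$ is announced after at most $\eta_aL$ pulls of each arm $a$, where $\eta>0$ and $\sum_a\eta_a<S_\beta(\theta)$.

For some $t>1$ the allocation $t\eta$ is infeasible for $\Alt(i(\theta))$. By \eqref{I}, there are $\lambda\in\Alt(i(\theta))$ and $R$ such that, with $\cA=[K]$ and a single window,
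\begin{equation}\label{slack}
tb_1\le\beta,\qquad t(b_1+H)<1 .
\end{equation}
The event $E$ is determined by $t_1=O(L)$ actions, and $\Pro_\lambda(E)\le e^{-L}$. Lemma \ref{lem:conv}(b) gives $\Pro_\theta(E)\to0$.

For the repeated-trial policy, the error probability is at most $\sum_{k\ge1}e^{-L-k}\le\alpha$. Privacy follows from Lemma \ref{lem:stage}, since $\delta(L+k)\le\delta(L)$. Let $\overline S_\beta(\theta)<\infty$. By Theorem \ref{th:trial}, each of the independent trials abstains with probability at most $p_L$, where $p_L\to0$. Hence
$$\Exp_\theta[\tau]\le(\overline S_\beta(\theta)+o(1))\sum_{k\ge1}p_L^{k-1}(L+k)=(\overline S_\beta(\theta)+o(1))L. \qedhere$$
\end{proof}

\subsection{Asymptotic analysis of the regret under adaptive privacy}

\begin{theorem}\label{th:reg}
Let $\theta\in\Theta^\circ$. Any consistent, adaptively private policies satisfy
$$\liminf_{T\to\infty}\frac{\Reg_T(\theta)}{\log T}\ge C_\beta(\theta).$$
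The commit policy is consistent and adaptively private, and for every $\theta\in\Theta^\circ$ it satisfies
\begin{equation}\label{regup}
\limsup_{T\to\infty}\frac{\Reg_T(\theta)}{\log T}\le\overline C_\beta(\theta).
\end{equation}
\end{theorem}

\begin{proof}
Let $i=i(\theta)$ and $0<s\le1$. Suppose that on an event $E$ the arms other than $i$ are pulled $O(L)$ times up to time $\lfloor T^s\rfloor$. Under $\lambda\in\Bad(\theta)$ arm $i$ is suboptimal, so consistency gives
\begin{equation}\label{cons}
\Pro_\lambda(E)\le\frac{\Reg_T(\lambda)}{\Delta_i(\lambda)(T^s-O(L))}\le e^{-(s-o(1))L}.
\end{equation}
Take $\cA=[K]\setminus\{i\}$. By the covering remark, it suffices to show that $\Pro_\theta(E)\to0$ when $E$ is the event that each $a\in\cA$ is pulled at most $\eta_aL$ times, where $\eta_a>0$ and $\sum_a\Delta_a\eta_a<C_\beta(\theta)$. As before, infeasibility gives $\lambda\in\Bad(\theta)$ and $R$ that satisfy \eqref{slack}. Lemma \ref{lem:conv}(a) applies with $t_1=T$ and $s=1$.

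For the commit policy, a wrong commitment has probability at most $1/T$ and contributes $O(1)$ to the regret. The fallback contributes $O(L)$ times the probability of abstention. The regret is therefore $O(L^2)$ on every instance, and Theorem \ref{th:trial}(ii) gives \eqref{regup}.
\end{proof}

When $\delta$ does not depend on $T$, the horizon need not be known.

\begin{theorem}\label{th:any}
If $\delta$ is constant, in particular if $\delta=0$, there is a single consistent, adaptively private policy that satisfies \eqref{regup} for every $\theta\in\Theta^\circ$.
\end{theorem}

\begin{proof}
We use trials at levels $1,2,\ldots$. After $k$ of them, give arm $a$ the credit
$$G_k(a)=\sum_{j\le k}j\,\mathbf 1\{\text{trial $j$ returned }a\}-k\log2 .$$
Let $f(t)=\log t+2\log\log(t+2)$. Whenever the policy is free at time $t$, it plays an arm whose current credit is at least $f(t)$. If there is none, it runs the next trial. If trial $k$ abstains, it is followed by $2^k$ steps of the elimination policy. This policy is staged, hence private.

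If $a$ is suboptimal, $e^{G_k(a)}$ is a supermartingale by Theorem \ref{th:trial}(i). Ville's inequality gives $\Pro_\theta(\sup_kG_k(a)\ge f(t))\le e^{-f(t)}$, which is summable. Thus the steps taken on credit contribute $O(1)$ to the regret.

Let $\nu$ be the number of trials begun by time $T$. If $\nu>k$, then either trial $k$ abstained and $2^k\le T$, or it returned an arm and $k(1-\log2)<f(T)$. So $\nu=O(\log T)$, and the regret is $O(\log^3T)$ on every instance.

Now let $\theta\in\Theta^\circ$. The expected regret of trial $k$ together with its fallback is at most $(\overline C_\beta(\theta)+o(1))k$ as $k\to\infty$. The event $\{\nu\ge k\}$ is determined before this trial begins. The trials are independent, and $\Exp_\theta G_k(i(\theta))\sim k^2/2$. Fix $\zeta>0$. For large $T$ and $k\ge(1+\zeta)\sqrt{2f(T)}$, Hoeffding's inequality gives
$$\Pro_\theta(\nu>k)\le\Pro_\theta\big(G_k(i(\theta))<f(T)\big)\le e^{-ck},$$
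where $c>0$ depends on $\zeta$. Summing over $k$ bounds the regret by $(\overline C_\beta(\theta)+o(1))(1+\zeta)^2f(T)$. Let $\zeta\downarrow0$.
\end{proof}

\subsection{Asymptotic analysis of the regret under table privacy}

Under table privacy, late exploration can be hidden among many patients. Early exploration cannot be hidden, and consistency prevents it from being postponed. The next theorem quantifies both effects.

\begin{theorem}\label{th:table}
Let $\theta\in\Theta^\circ$ and $i=i(\theta)$. The thinned policy is consistent and table private, and
\begin{equation}\label{tabup}
\limsup_{T\to\infty}\frac{\Reg_T(\theta)}{\log T}\le\beta\,\overline C_1(\theta)+(1-\beta)\,\overline C_0(\theta).
\end{equation}
For any consistent, table private policies, the lower limit of this ratio is at least $\max\{C_0(\theta),\beta C_1(\theta)\}$. In model (M1), it is at least
\begin{equation}\label{tablow}
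\sum_{a\ne i}\Delta_a\left(\frac{\beta}{d_\eps(\theta_a\|\theta_i)}+\frac{1-\beta}{\KL(\theta_a\|\theta_i)}\right).
\end{equation}
\end{theorem}

\begin{proof}
The thinned policy commits to a suboptimal arm with probability at most $1/T$. When $\delta>1/T$, the first trial errs with probability at most $\delta e^{-\sqrt L}$, and the blocks last $O(L^2/\delta)$ steps. Playing the first answer during the blocks therefore costs $o(1)$. Hence the regret is $O(L^2)$ on every instance. Both $L'$ and $L''$ tend to infinity, with $L'/L\to\beta$ and $L''/L\to1-\beta$. So \eqref{tabup} follows from Theorem \ref{th:trial}(ii).

The lower bound $C_0(\theta)$ is proved as in Theorem \ref{th:reg}, because $b_1=0$ in that case and condition (b) of Lemma \ref{lem:conv} is vacuous.

For the other bounds, fix $J\ge2$, and put $\gamma=\beta/(J+1)$ and $\beta'=(J-1)\gamma$. Take $t_j=\lfloor T^{j\gamma}\rfloor$ for $1\le j<J$, and $t_J=T$. For positive numbers $\eta=(\eta_{a,j})_{a\ne i,\,j\le J}$, let $E(\eta)$ be the event that each $a\ne i$ is pulled at most $\eta_{a,j}L$ times in window $j$, for all $j$. We show that $\Pro_\theta(E(\eta))\to0$ whenever $\sum_{a,j}\Delta_a\eta_{a,j}$ is less than the claimed bound with $\beta'$ in place of $\beta$. The covering remark and $J\to\infty$ then complete the proof.

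\textit{Step 1: too little early exploration.} For $\lambda\in\Bad(\theta)$, put
$$D_j=\sum_{k\le j}\sum_{a\ne i}\eta_{a,k}\,d_\eps(\theta_a\|\lambda_a).$$
Suppose that $D_j<j\gamma$ for some $j<J$, and take the least such $j$. Apply Lemma \ref{lem:conv} to the first $j$ windows, where $R_{a,k}$ attains the minimum that defines $d_\eps(\theta_a\|\lambda_a)$. Then $b_1+H=D_j<j\gamma$, and \eqref{cons} holds with $s=j\gamma$. By the minimality of $j$,
$$b_k+k\gamma\le D_j-D_{k-1}+k\gamma<(j+1)\gamma<\beta,\qquad k\le j.$$
Thus (b) holds, and $\Pro_\theta(E(\eta))\to0$.

If $\sum_{a,j}\Delta_a\eta_{a,j}<\beta'C_1(\theta)$, then the allocation $(\sum_{k<J}\eta_{a,k}/\beta')_a$ is infeasible in the definition of $C_1(\theta)$. By \eqref{ends}, some $\lambda\in\Bad(\theta)$ has $D_{J-1}<\beta'$. This proves the bound $\beta C_1(\theta)$.

\textit{Step 2: model (M1).} If the cost of $\eta$ is less than \eqref{tablow} with $\beta'$ in place of $\beta$, then some arm $a$ satisfies
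\begin{equation}\label{short}
x_J<\frac{\beta'}{d}+\frac{1-\beta'}{\kappa},\qquad x_j\equiv\sum_{k\le j}\eta_{a,k},
\end{equation}
where $d=d_\eps(\theta_a\|Q)$, $\kappa=\KL(\theta_a\|Q)$ and $Q=\theta_i$. By Lemma \ref{lem:exp}(i), this remains true for some $Q$ in the family with a slightly larger mean. Let $\lambda\in\Bad(\theta)$ be obtained from $\theta$ by giving arm $a$ this law.

By Step 1 we may assume that $dx_j\ge j\gamma$ for all $j<J$. Put $y=\beta'/d$, and define $w_j\in[0,1]$ by
$$w_j\eta_{a,j}=\min\{x_j,y\}-\min\{x_{j-1},y\}.$$
Let $R$ attain the minimum that defines $d$. Apply Lemma \ref{lem:conv} with $\cA=\{a\}$ and $R_{a,j}=w_jR+(1-w_j)\theta_a$. By convexity and \eqref{short},
$$b_1+H\le dy+\kappa(x_J-y)<1.$$
Moreover, $b_j\le d\,(y-\min\{x_{j-1},y\})\le(J-j)\gamma$. Hence $b_J=0$, and $b_j+j\gamma\le J\gamma<\beta$ whenever $b_j>0$. So (b) holds, and \eqref{cons} with $s=1$ gives $\Pro_\theta(E(\eta))\to0$.
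\end{proof}

\subsection{Discussion}

Suppose that the upper and lower constants agree. The optimal constant for identification is then $S_\beta$ under both notions of privacy, and the optimal constant for the regret is $C_\beta$ under adaptive privacy. By Theorem \ref{th:table}, it is also $C_\beta$ under table privacy when $\beta$ is 0 or 1. In particular, a positive $\delta$ that is at most $\alpha$, or at most $1/T$, brings no first-order gain over pure privacy. If instead $\log(1/\delta)=o(L)$, privacy has no first-order cost.

\section{Examples}\label{sec:ex}

We now check that the bounds agree in the standard models, and we evaluate them.

\begin{theorem}\label{th:regular}
Let $\theta\in\Theta^\circ$ and $\beta\in[0,1]$. In models (M1)--(M3), with the best arm as the answer, $\overline S_\beta(\theta)=S_\beta(\theta)$ and $\overline C_\beta(\theta)=C_\beta(\theta)$. For the latter equality in (M2) we assume that the best mean is less than 1. Moreover, $\overline S_\beta(\theta)=S_\beta(\theta)$ for every model and every set of answers if $\cX$ is finite, or if all arms are Gaussian with unit variance.
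\end{theorem}

\begin{proof}
Let $i=i(\theta)$. Take $\lambda\in\cAlt(i)$ for identification, or $\lambda\in\Lambda_0$ for regret, with $I_\beta(\eta;\theta,\lambda)<1$. By Lemma \ref{lem:free}, it suffices to find an instance with the same property in $\Alt(i)$, or in $\Bad(\theta)$, respectively. Let $R$ attain the minimum in \eqref{I}. Arms with $\eta_a=0$ do not contribute to it.

\textit{Finite $\cX$.} The function $\KL(R_a\|\cdot)$ is continuous wherever it is finite. So any member of $\Alt(i)$ close to $\lambda$ will do.

\textit{Gaussian arms.} Let Gaussian instances $\lambda^n$ converge to $\lambda$. Each $\lambda_a$ is Gaussian or a point mass at $\pm\infty$. In the first case $\KL(R_a\|\lambda_a^n)\to\KL(R_a\|\lambda_a)$ by Lemma \ref{lem:exp}(i). In the second case $R_a=\lambda_a$ and $\TV(\theta_a,R_a)=1$, so using $\lambda^n_a$ in place of $R_a$ increases neither the objective nor the constraint. Hence $I_\beta(\eta;\theta,\lambda^n)<1$ for large $n$. This settles identification.

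\textit{Regret in (M3).} Let $\vartheta^n$ parametrize members of $\Alt(i)$ that converge to $\lambda\in\Lambda_0$. We may assume that the same arm $b$ beats $i$ in all of them. We have $\langle v_i,\vartheta^n\rangle\to\mu_i(\theta)$. If $v_b$ were a multiple of $v_i$, taking limits would give $\mu_b(\theta)\ge\mu_i(\theta)$, which is false. Therefore a vanishing perturbation of $\vartheta^n$ makes the mean of arm $i$ equal to $\mu_i(\theta)$, and that of arm $b$ strictly larger. The perturbed instances lie in $\Bad(\theta)$ and converge to $\lambda$, so the previous case applies.

\textit{Model (M2).} Some $b\ne i$ has $\mu_b(\lambda)\ge\mu_i(\lambda)$. Mix $\lambda_b$ with a point mass at 1 of small weight $s$. For identification, also mix $\lambda_i$ with a point mass at 0 of the same weight. Arm $b$ is now strictly better than arm $i$, and each Kullback--Leibler term has grown by at most $-\log(1-s)$.

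\textit{Model (M1).} The instance $\lambda$ is described by parameters in the extended closed interval, as in Lemma \ref{lem:exp}, and $\xi_b(\lambda)\ge\xi_i(\lambda)$ for some $b\ne i$. Project these two parameters onto $[\xi_b(\theta),\xi_i(\theta)]$, and reset all other arms to their laws under $\theta$. This preserves the inequality, and it leaves arm $i$ unchanged if $\lambda_i=\theta_i$. By Lemma \ref{lem:exp}(ii) and \eqref{dual2}, it does not increase $I_\beta$. Now raise $\xi_b$ slightly and use Lemma \ref{lem:exp}(i).
\end{proof}

\begin{corollary}\label{cor}
Let $\theta\in\Theta^\circ$ and $i=i(\theta)$, and put
$$n_\beta(P,Q)=\inf_{u\ge\eps}\frac{1-\beta+\beta u/\eps}{d_u(P\|Q)}.$$
The optimal regret constant under adaptive privacy is
$$\sum_{a\ne i}\Delta_a\,n_\beta(\theta_a,\theta_i)\ \text{ in (M1)},\qquad \sum_{a\ne i}\Delta_a\sup_{Q:\,\int x\,dQ\ge\mu_i}n_\beta(\theta_a,Q)\ \text{ in (M2) if }\mu_i<1.$$
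Under table privacy in (M1), it is \eqref{tablow}. Under pure privacy, the optimal constant for best-arm identification in (M1)--(M3) is
\begin{equation}\label{tstar}
\Big(\sup_{w\ge0,\ \sum_aw_a=1}\ \inf_{\lambda\in\Alt(i)}\sum_aw_a\,d_\eps(\theta_a\|\lambda_a)\Big)^{-1}.
\end{equation}
\end{corollary}

\begin{proof}
In (M1) and (M2), resetting arms to their true laws does not increase $I_\beta$. So it suffices to consider members of $\Lambda_0$ that differ from $\theta$ in one arm $a$, whose law $Q$ has mean at least $\mu_i$. In (M1) we may take $Q=\theta_i$, by Lemma \ref{lem:exp}(ii). The constraint is then
$$\sup_{u\ge\eps}\{\eta_ad_u(\theta_a\|Q)-(u/\eps-1)\beta\}\ge1.$$
It holds if $\eta_a>n_\beta(\theta_a,Q)$. Conversely, by \eqref{scale}, it implies $t\eta_a\ge n_\beta(\theta_a,Q)$ for all $t>1$. This proves the first claim. By \eqref{ends}, $n_1=1/d_\eps$ and $n_0=1/\KL$, so \eqref{tabup} and \eqref{tablow} agree in (M1). Finally, \eqref{ends} shows that $S_1(\theta)$ equals \eqref{tstar}.
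\end{proof}

For Bernoulli arms, \eqref{tstar} is the characteristic time in the lower bound of \cite{ja}.

\begin{remark}
The two notions of privacy have different optimal regrets. For $u\ge\eps$ we have $d_u\le\KL$ and, by concavity, $d_u/u\le d_\eps/\eps$. These inequalities show that \eqref{intro1} is at least \eqref{intro2}, and the difference can be substantial. Consider Bernoulli arms with means $0.1$ and $0.9$, and $\eps=1$. Then \eqref{dual1} gives $d_u=-\log(0.1+0.9e^{-u})-0.1u$ for $u\le\log81$, and $d_u=\KL=0.8\log9$ for larger $u$. The optimal number of pulls of the inferior arm, divided by $\log T$, has the following limits, to two decimals.
\begin{center}
\begin{tabular}{cccc}
no privacy & table, $\delta=T^{-1/2}$ & adaptive, $\delta=T^{-1/2}$ & $\delta\le1/T$\\ \hline
$0.57$ & $0.96$ & $1.15$ & $1.35$
\end{tabular}
\end{center}
\end{remark}

\section{Conclusions}\label{sec:conc}

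To first order, adaptive $(\eps,\delta)$-privacy acts on a sequential experiment like a Byzantine adversary who may corrupt $\log(1/\delta)/\eps$ observations and pays $\eps$ for each. A low-sum with a random number of discarded terms is an optimal response. This gives the exact constants for identification and for regret in the standard parametric, nonparametric and linear models. Table privacy leads to the same constants for identification, but it can allow a smaller regret.

Our results have three limitations. First, they are asymptotic, with $\eps$ fixed. The pilot selects from a countable list of tests, and we make no claim about computational efficiency or the rate of convergence. Second, for models not covered by Theorem \ref{th:regular}, the agreement of the upper and lower constants has to be checked separately. Third, for the regret under table privacy with $0<\beta<1$, we have determined the constant only in (M1). For other models we have only the bounds of Theorems \ref{th:reg} and \ref{th:table}, and the exact value is open.

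\section*{Appendix}

The first lemma is a simple variant of the private successive elimination of \cite{sajed}. We give a proof because ties between optimal arms must be allowed.

\begin{lemma}\label{lem:elim}
Under \eqref{rho}, for each $n\ge2$ there is a staged $(\eps,0)$-private policy whose regret over $n$ steps is $O(\log n)$ for every $\theta\in\Theta$.
\end{lemma}

\begin{proof}
In stage $k$, pull every surviving arm $2^k$ times, and release its sample mean of $\rho$ plus Laplace noise of scale $2^{-k}/\eps$. Each observation affects one release, so the stage is $(\eps,0)$-private. Put
$$w_k=\sqrt{2^{-k}\log n}+2^{1-k}(\log n)/\eps,$$
and discard every arm whose release is more than $2w_k$ below the largest.

By Hoeffding's inequality and the Laplace tail, a release differs from $\theta_a\rho$ by more than $w_k$ with probability at most $3/n^2$. There are at most $n$ releases, so all are accurate with probability at least $1-3/n$. In that case the maximizers of $\theta_a\rho$ survive. Any other arm is discarded once $4w_k$ is less than its gap, which takes $O(\log n)$ pulls. The complementary event contributes $O(1)$.
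\end{proof}

In model (M1), the laws $P_\xi$ are strictly stochastically increasing in $\xi$. They therefore have weak limits on $[-\infty,\infty]$ at both endpoints of the parameter interval, which we also denote by $P_\xi$.

\begin{lemma}\label{lem:exp}
Let $\xi$ be an interior parameter.
\begin{enumerate}
\item[(i)] If $\KL(R\|P_\xi)<\infty$, then $\KL(R\|P_{\xi'})$ is finite and continuous in the interior parameter $\xi'$. Consequently, $d_u(P\|P_{\xi'})$ is upper semicontinuous in $\xi'$.
\item[(ii)] If an interior parameter $\xi'$ lies between $\xi$ and $\xi''$, where $\xi''$ may be an endpoint, then $d_u(P_\xi\|P_{\xi'})\le d_u(P_\xi\|P_{\xi''})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The law $P_\xi$ has exponential moments, so $R$ has a finite mean by the Donsker--Varadhan inequality. Hence
$$\KL(R\|P_{\xi'})=\KL(R\|P_\xi)+(\xi-\xi')\int x\,dR+\psi(\xi')-\psi(\xi).$$
By \eqref{du}, $d_u$ is then an infimum of continuous functions of $\xi'$.

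(ii) The case $\xi'=\xi$ is trivial, and by symmetry we may take $\xi<\xi'$. Write $P=P_\xi$ and $Q=P_{\xi'}$. Since $-\log y=\max_c\{c+1-e^cy\}$,
$$-Pg-\log Qe^{-g}=\max_c\Big\{c+1-\int\Big(g+e^{c-g}\,\frac{dQ}{dP}\Big)dP\Big\}.$$
For fixed $c$, the integrand is minimized pointwise over $[0,u]$ by clipping $c+\log(dQ/dP)$ to this interval. The result is a non-decreasing continuous function on $[-\infty,\infty]$. Thus the supremum in \eqref{dual1} may be restricted to such functions. For each of them, stochastic ordering gives $P_{\xi''}e^{-g}\le Qe^{-g}$, which proves the claim.
\end{proof}

\end{document}
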